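# A short proof of Higgins's conjecture on subgroups of free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higgins conjectured, and Braun proved, a common generalization of the Kurosh subgroup theorem and Higgins's form of Grushko's theorem. We give a short direct proof that assumes neither theorem. It uses only covering spaces and the usual presentation of the fundamental group of a 2-complex.

## 1. Introduction

We write $A^x=x^{-1}Ax$. No finiteness or countability assumptions are made.

**Theorem.** *Let $\theta\colon G=\mathop{\ast}_{\lambda\in\Lambda}G_\lambda\to B=\mathop{\ast}_{\lambda\in\Lambda}B_\lambda$ be a homomorphism with $\theta(G_\lambda)=B_\lambda$ for all $\lambda$. Let $H\le G$ satisfy $\theta(H)=B$. Then*

$$
H=\mathop{\ast}_{\lambda\in\Lambda}H_\lambda,\qquad \theta(H_\lambda)=B_\lambda,\qquad H_\lambda=\Big(\mathop{\ast}_{x\in X_\lambda}(H\cap G_\lambda^{x})\Big)\ast F_\lambda ,
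$$

*where each $F_\lambda$ is free and each $X_\lambda$ is a set of representatives of the double cosets $G_\lambda xH$ with $1\in X_\lambda\subseteq\ker\theta$.*

### Previous results

The case $B=1$ gives Kurosh's subgroup theorem [7], which Baer and Levi [1] proved topologically. The first two displayed equations are Higgins's theorem [5], which generalizes the Grushko–Wagner theorem [10]. Higgins proved both his theorem and Kurosh's by choosing a spanning tree in a covering groupoid [6, Chapter 14], and he conjectured the combined statement. Heath and Nickolas [4] showed that the two choices of tree are in general incompatible, and that a proof proposed by Ordman [8] is incorrect.

The conjecture was proved by Braun [2], whose proof is the only one I know of. It has three parts.

1. It quotes Higgins's groupoid construction of the $H_\lambda$ and extracts from it that suitable groups $H\cap G_\lambda^x$ lie in $H_\lambda$.
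2. It applies Kurosh's theorem to each $H_\lambda$.
3. It uses intersections of conjugates of free factors to discard unwanted factors and to pass from double cosets modulo $H_\lambda$ to double cosets modulo $H$.

### What is new

The statement is Braun's; the contribution here is a proof that needs none of these three parts. We add a tree of new edges to the covering complex of $H$, together with one 2-cell for each new edge. Two observations then give the theorem.

* The new edges connect all the vertices, because $B$ acts on the set of components they form. This replaces the cancellation argument usual in proofs of Grushko's theorem.
* The new 2-cells can be collapsed in the whole complex, and also within the subcomplex that carries $H_\lambda$. The first collapse gives $H=\mathop{\ast}H_\lambda$. The second displays the required decomposition of $H_\lambda$, with exactly the right factors.

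Kurosh's and Higgins's theorems are thus proved along the way, without groupoids, reduced words or length functions.

Several ingredients are borrowed. Attaching an edge and a 2-cell along a path with trivial image is Stallings's "binding tie" construction [9]. The use of a tree with labels in $\ker\theta$ is due to Higgins [5, 6]. Reading free factors off a covering goes back to Baer and Levi [1]. The final adjustment of the representatives into $\ker\theta$ is as in [2].

## 2. Two standard facts

A *complex* is a CW complex of dimension at most 2 whose 2-cells are attached along closed edge paths. *Paths* are finite edge paths. In a connected complex every forest extends to a spanning tree $S$. The fundamental group then has a presentation with one generator for each edge outside $S$ and one relator for each 2-cell. See [3, Chapter 1] for this and for covering spaces.

**(A)** *If a complex $K$ is the union of subcomplexes $K_i$ that all contain a spanning tree $S$ of $K$, and any two of them meet exactly in $S$, then $\pi_1K=\mathop{\ast}_i\pi_1K_i$.*

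Indeed, the presentation of $\pi_1K$ is the disjoint union of the presentations of the $\pi_1K_i$.

To *add a shortcut* for a path $p$ is to attach a new edge $e$ with the same initial and terminal vertices as $p$, together with a 2-cell along $ep^{-1}$.

**(B)** *Let $K_0\subseteq K_1\subseteq\cdots$ be complexes, where $K_{n+1}$ is obtained by adding shortcuts for a family of paths in $K_n$. Then the inclusion $K_0\subseteq\bigcup_nK_n$ induces a bijection on components and isomorphisms on fundamental groups.*

Indeed, pushing each new edge across its 2-cell is a deformation retraction of $K_{n+1}$ onto $K_n$. By compactness, every path or homotopy of paths in the union lies in some $K_n$.

## 3. Proof of the theorem

We may assume $\Lambda\neq\emptyset$. Put $N=\ker\theta$.

Let $Y_\lambda$ be the complex with one vertex, one oriented edge labelled $g$ for each $g\in G_\lambda$, and one 2-cell for each relation in the multiplication table of $G_\lambda$. The wedge of the $Y_\lambda$ has fundamental group $G$. Let $C$ be its connected covering corresponding to $H$. The vertex set of $C$ is $V=\{Hg:g\in G\}$, and the base point is $o=H$. Let $C_\lambda$ be the preimage of $Y_\lambda$. Then $C=\bigcup_\lambda C_\lambda$, and any two of the $C_\lambda$ meet exactly in $V$.

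The *label* $\ell(p)\in G$ of a path $p$ is the product of the labels of its edges, with inverses for edges traversed backwards. Labels give an isomorphism $\pi_1(C,o)\to H$, and

$$
\text{a path that starts at } v \text{ and has label } g \text{ ends at } vg. \tag{1}
$$

For every $v\in V$ and $g\in G_\lambda$, the complex $C_\lambda$ has an edge from $v$ to $vg$ labelled $g$. So the component of $C_\lambda$ containing $Hs$ has as its vertices the cosets contained in $HsG_\lambda$. The labels of its loops at $Hs$ form the group $G_\lambda\cap s^{-1}Hs$.

### Step 1. A tree with labels in $N$

We construct forests $T_0\subseteq T_1\subseteq\cdots$ with vertex set $V$. Their edges are new, that is, not edges of $C$. Each has an orientation, a label in $N$, and a *colour* in $\Lambda$.

Let $T_0$ have no edges. Given $T_n$, call a path $p$ a *$\lambda$-tie* if it lies in $C_\lambda\cup T_n$ and $\ell(p)\in N$. For each $\lambda$ and each $\lambda$-tie $p$, take a candidate edge of colour $\lambda$ with the same initial vertex, terminal vertex and label as $p$. Using Zorn's lemma, form $T_{n+1}$ by adding to $T_n$ a maximal set of candidates that creates no cycle. Property (1) is preserved. By maximality, the ends of every tie are joined in $T_{n+1}$.

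**Claim.** *The forest $T=\bigcup_nT_n$ is connected.*

*Proof.* Write $[v]$ for the component of $T$ containing $v$. Suppose that $[u]=[v]$, and that $g,g'\in G_\lambda$ satisfy $\theta(g)=\theta(g')$. Some $T_n$ contains a path $q$ from $u$ to $v$. Adding an edge of $C_\lambda$ at each end gives a path from $ug$ to $vg'$ with label $g^{-1}\ell(q)g'\in N$. This is a $\lambda$-tie, so $[ug]=[vg']$.

Hence the formula

$$
[v]\cdot\theta(g)=[vg] \tag{2}
$$

for $g\in G_\lambda$ defines a right action of $B_\lambda$ on the set of components. Since $B$ is the free product of the $B_\lambda$, these actions extend to an action of $B$. Since the $G_\lambda$ generate $G$, formula (2) then holds for all $g\in G$.

Given $g\in G$, choose $h\in H$ with $\theta(h)=\theta(g)$. By (2), $[og]=[oh]=[o]$. Every vertex has the form $og$, so $T$ is connected. ∎

### Step 2. Splitting $H$

For each edge $e$ of $T$, let $p_e$ be the tie it came from. Attach a 2-cell to $C\cup T$ along $ep_e^{-1}$ and give it the colour of $e$. Define

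$$
\begin{aligned}
Z&=C\cup T\cup(\text{all the new 2-cells}),\\
Z_\lambda&=C_\lambda\cup T\cup(\text{the new 2-cells of colour }\lambda).
\end{aligned}
$$

Each $Z_\lambda$ is a subcomplex of $Z$, because $\lambda$-ties lie in $C_\lambda\cup T$.

The boundary of every 2-cell has label $1$, so labels define a homomorphism on $\pi_1(Z,o)$. The complex $Z$ arises from $C$ by adding shortcuts stage by stage. By (B), therefore, $\ell$ maps $\pi_1(Z,o)$ isomorphically onto $H$.

The $Z_\lambda$ cover $Z$, and any two meet exactly in the spanning tree $T$. By (A),

$$
H=\mathop{\ast}_\lambda H_\lambda,
$$

where $H_\lambda$ is the isomorphic image of $\pi_1(Z_\lambda,o)$ under $\ell$.

Every edge of $Z_\lambda$ has its label in $G_\lambda$ or in $N$. Hence

$$
\theta(\ell(p))\in B_\lambda\quad\text{for every path } p \text{ in } Z_\lambda. \tag{3}
$$

In particular $\theta(H_\lambda)\subseteq B_\lambda$ for every $\lambda$. These images together generate $\theta(H)=B$. Applying the retraction $B\to B_\lambda$ that kills the other factors gives $\theta(H_\lambda)=B_\lambda$.

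### Step 3. Splitting $H_\lambda$

Fix $\lambda$. Let $E$ be the set of edges of $T$ whose colour is *not* $\lambda$, and put

$$
W_\lambda=C_\lambda\cup E .
$$

Then $Z_\lambda$ arises from $W_\lambda$ by adding shortcuts. At stage $n=0,1,2,\dots$, add the edges of colour $\lambda$ in $T_{n+1}\setminus T_n$, with their 2-cells. Their ties lie in $C_\lambda\cup T_n$, all of which is already present. By (B), $W_\lambda$ is connected and $\ell\colon\pi_1(W_\lambda,o)\to H_\lambda$ is an isomorphism.

Choose a spanning tree in each component $D$ of $C_\lambda$, and extend the union of these trees to a spanning tree $S$ of $W_\lambda$. Apply (A) to the subcomplexes $S\cup D$ and the graph $S\cup E$. This gives

$$
H_\lambda=\Big(\mathop{\ast}_D\ \ell\big(\pi_1(S\cup D,o)\big)\Big)\ast F_\lambda , \tag{4}
$$

where $F_\lambda\cong\pi_1(S\cup E,o)$ is free.

It remains to identify the factor belonging to $D$. Choose a vertex $v$ of $D$, taking $v=o$ if $o\in D$. Let $s$ be the label of the path in $S$ from $o$ to $v$, so that $v=Hs$ by (1). Since $S\cap D$ is a spanning tree of $D$, the inclusion $D\subseteq S\cup D$ induces an isomorphism of fundamental groups at $v$. Thus

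$$
\ell\big(\pi_1(S\cup D,o)\big)=s\,(G_\lambda\cap s^{-1}Hs)\,s^{-1}=H\cap sG_\lambda s^{-1}.
$$

By (3) there is $g\in G_\lambda$ with $\theta(g)=\theta(s)$. If $o\in D$, then $s=1$ and we take $g=1$. Put $x_D=gs^{-1}$. Then $x_D\in N$, and the factor belonging to $D$ in (4) is $H\cap G_\lambda^{x_D}$.

The components $D$ correspond bijectively to the double cosets $HsG_\lambda$, and hence to their inverses $G_\lambda s^{-1}H=G_\lambda x_DH$. So the elements $x_D$ form a set $X_\lambda$ of representatives of the double cosets $G_\lambda xH$, with $1\in X_\lambda\subseteq N$. This proves the theorem. ∎

**Remark.** The incompatibility found by Heath and Nickolas does not affect this argument, because no tree has to serve both purposes. The tree $T$ splits $H$. Each factor $H_\lambda$ is then split by its own tree $S$, which may use the new edges of the other colours.
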